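\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{h-homogeneity of products and infinite powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini proved that every product of zero-dimensional h-homogeneous spaces is h-homogeneous, and asked whether zero-dimensionality is needed. We show that such a product remains h-homogeneous after multiplication by any Lindel\"of h-homogeneous space and, if it has a point of countable character, after multiplication by any h-homogeneous space at all. Then we answer Medini's question by constructing, in ZFC, two h-homogeneous spaces, one of them zero-dimensional, whose product is not h-homogeneous. We also show that every space is a factor of an h-homogeneous space. Finally, we prove that $X^\kappa$ is h-homogeneous for every zero-dimensional first-countable $X$ and every infinite $\kappa$. This answers questions of Terada and Motorov, and strengthens the theorem of Dow and Pearl.
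\end{abstract}

\maketitle

By a \emph{space} we mean a non-empty Tychonoff space. Our reference for general topology is \cite{engelking}.

\begin{definition}
A space is \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subsets.
\end{definition}

We write $A\preceq B$ when $A$ is homeomorphic to a clopen subset of $B$. A \emph{clopen partition} is a partition into non-empty clopen sets. A \emph{clopen $\pi$-base} is a family of non-empty clopen sets such that every non-empty open set contains one of them. A sequence of sets \emph{converges} to a point $p$ if every neighborhood of $p$ contains all but finitely many of its terms. For $C\subseteq X\times Y$ and $x\in X$, we let $C_x=\{y\in Y:(x,y)\in C\}$.

This paper answers all the questions posed or recalled in \cite{medini}. The main results are Theorem \ref{product}, which extends the product theorem of \cite{medini}; Theorem \ref{counterexample}, which shows that h-homogeneity is not productive; and Theorem \ref{powers}, which solves Terada's problem on infinite powers. The proof of Theorem \ref{powers} needs only Lemma \ref{criterion} from the sections that precede it.

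\section{Products with factors that are not zero-dimensional}

Terada showed that a product of zero-dimensional h-homogeneous spaces is h-homogeneous if it is compact or non-pseudocompact (see Theorem 3.3 in \cite{terada}). Medini removed this restriction and obtained the following (see Theorem 13 in \cite{medini}).

\begin{theorem}[Medini]\label{medinitheorem}
A product of h-homogeneous spaces, each of which has a clopen $\pi$-base, is h-homogeneous.
\end{theorem}

He also showed that the $\pi$-bases are not needed when the product is pseudocompact (see Theorem 12 in \cite{medini}). The difficulty in the general case is that a clopen subset of a product need not be a union of clopen rectangles, even if the factors are separable and metrizable (see \cite{buzyakova}).

We will recognize h-homogeneous spaces by means of the next lemma. Its two cases adapt arguments of Terada and Matveev respectively (see Theorem 2.4 in \cite{terada}, and Proposition 17 and Appendix A in \cite{medini}) to spaces that may have no clopen $\pi$-base.

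\begin{lemma}\label{criterion}
Let $Z$ be a space such that $Z\preceq C$ for every non-empty clopen $C\subseteq Z$. Then $Z$ is h-homogeneous, provided that one of the following holds.
\begin{enumerate}
\item[(i)] $Z$ has an infinite clopen partition.
\item[(ii)] $Z\cong P\times Q$, where $P$ contains a sequence of pairwise disjoint clopen copies of itself that converges to a point.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-empty clopen subset of $Z$ is homeomorphic to $Z\oplus F$ for some clopen $F\subseteq Z$. So it suffices to show that $Z\oplus F\cong Z$ for every such $F$.

In case (i), choose a clopen copy of $F$ inside each of $\omega$ many members of the partition. The union of these copies is clopen, so $Z\cong(\omega\times F)\oplus E$ for some $E$. This gives $Z\oplus F\cong Z$.

In case (ii), we may assume that $Z=P\times Q$. Let $\langle P_n:n\in\omega\rangle$ be the given sequence and let $p$ be its limit. Since the $P_n$ are open and pairwise disjoint, none of them contains $p$. Fix homeomorphisms $f_n:P\longrightarrow P_n$ and let $F_n=(f_n\times\id)[F]$. Define a bijection $\sigma:Z\longrightarrow Z\setminus F_0$ to be $(f_{n+1}\circ f_n^{-1})\times\id$ on each $F_n$ and the identity elsewhere. The clopen sets $F_n$ form a family that is locally finite at every point outside $\{p\}\times Q$, so $\sigma$ and $\sigma^{-1}$ are continuous at those points. Now let $U\times V$ be an open neighborhood of a point $(p,q)$. Choose $N$ such that $P_n\subseteq U$ for $n\geq N$, and let $U'=U\setminus\bigcup_{n\leq N}P_n$. Both $\sigma$ and $\sigma^{-1}$ map $U'\times V$ into $U\times V$. Hence $\sigma$ is a homeomorphism, and $Z=(Z\setminus F_0)\oplus F_0\cong Z\oplus F$.
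\end{proof}

The next lemma replaces the search for a clopen rectangle inside $C$. We cut a rectangle into countably many pieces and move each of them into $C$ separately.

\begin{lemma}\label{sections}
Let $X$ be an h-homogeneous space with a clopen $\pi$-base and at least two points. Let $C$ be a clopen subset of $X\times Y$ and let $p\in X$. Assume that $p$ has countable character or that $Y$ is Lindel\"of.
\begin{enumerate}
\item $X\times C_p\preceq C$.
\item If $X\times Y$ has no infinite clopen partition, then $C_x=C_p$ for all $x$ in some neighborhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the symmetric difference of $C$ and $X\times C_p$. It is a clopen set that misses $\{p\}\times Y$. Under either assumption, there are open neighborhoods $U_0\supseteq U_1\supseteq\cdots$ of $p$ such that every $y\in Y$ has a neighborhood $V$ satisfying
\begin{equation}\label{tube}
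(U_n\times V)\cap D=\varnothing\quad\textrm{for all sufficiently large }n.
\end{equation}
Notice that $X$ has no isolated points. So, given an open $G\subseteq X$ with $p\in\cl(G)$, we can recursively choose non-empty clopen sets
\begin{equation}\label{choice}
X_n\subseteq (G\cap U_n)\setminus(\{p\}\cup X_0\cup\cdots\cup X_{n-1}).
\end{equation}

To prove the first statement, do this with $G=X$ and fix homeomorphisms $f_n:X\longrightarrow X_n$. Let $E_n$ be the set of all $(x,y)\in X\times C_p$ for which $n$ is the least index such that $(f_n(x),y)\in C$. The sets $E_n$ are clopen and pairwise disjoint. By \eqref{tube}, every $y\in C_p$ has a neighborhood $V\subseteq C_p$ such that $X_N\times V\subseteq C$ for some $N$, and then $X\times V\subseteq E_0\cup\cdots\cup E_N$. In particular, the $E_n$ cover $X\times C_p$.

The sets $E'_n=(f_n\times\id)[E_n]$ are pairwise disjoint clopen subsets of $C$. They form a locally finite family: all of them miss $X\times(Y\setminus C_p)$, and for $V$ and $N$ as above, $E'_n$ misses $X\times V$ whenever $n>N$. Therefore $\bigcup_{n\in\omega}E'_n$ is a clopen copy of $X\times C_p$ in $C$.

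To prove the second statement, let $G=\{x\in X:C_x\neq C_p\}$. This set is the projection of $D$, hence it is open. Suppose that $p\in\cl(G)$, and choose the $X_n$ as in \eqref{choice}. The sets $D\cap(X_n\times Y)$ are non-empty, clopen and pairwise disjoint, and they form a locally finite family by \eqref{tube}. So $X\times Y$ has an infinite clopen partition.
\end{proof}

\begin{theorem}\label{product}
Let $X$ be a product of h-homogeneous spaces, each of which has a clopen $\pi$-base. Then $X\times Y$ is h-homogeneous in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ is h-homogeneous and Lindel\"of.
\item[(b)] $Y$ is h-homogeneous and $X$ has a point of countable character.
\item[(c)] $Y$ is a Lindel\"of product of h-homogeneous spaces and $X$ is not pseudocompact.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $X$ has a clopen $\pi$-base, and it is h-homogeneous by Theorem \ref{medinitheorem}. We may assume that it has at least two points. Then it is disconnected, hence $X\cong n\times X$ for $1\leq n<\omega$. Let $Z=X\times Y$, and let $C$ denote an arbitrary non-empty clopen subset of $Z$.

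(a) Choose $p$ such that $C_p\neq\varnothing$. By Lemma \ref{sections}, $Z\cong X\times C_p\preceq C$. If $Z$ has an infinite clopen partition, then Lemma \ref{criterion} applies. Otherwise, the function $x\mapsto C_x$ is locally constant by Lemma \ref{sections}, so it takes only finitely many values. Hence $C$ is the disjoint union of $n$ non-empty clopen rectangles for some $n\geq 1$, and $C\cong n\times Z\cong Z$.

(b) The projection of $C$ on $X$ contains a clopen copy of $X$, hence a point $p$ of countable character. Again, $Z\cong X\times C_p\preceq C$ by Lemma \ref{sections}. Choosing sets as in \eqref{choice}, where $G=X$ and the $U_n$ form a decreasing local base at $p$, we obtain pairwise disjoint clopen copies of $X$ that converge to $p$. So case (ii) of Lemma \ref{criterion} applies.

(c) A non-pseudocompact space with a clopen $\pi$-base has an infinite clopen partition (see Lemma 3 in \cite{medini}; a proof is given in Section 2 of \cite{medinilarge}). Thus $X\cong\omega\times X$, and by Lemma \ref{criterion} we only need to show that $Z\preceq C$. Write $Y=\prod_{i\in I}Y_i$, where each $Y_i$ is h-homogeneous, and let $W=C_p$ be a non-empty section of $C$.

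We claim that every $y\in Y$ has a clopen neighborhood $V$ such that $V\preceq W$. Since $W$ is open, some $w\in W$ agrees with $y$ outside a finite set $F\subseteq I$. Take $i\in F$. The points of $Y_i$ that can be substituted for $w(i)$ without leaving $W$ form a non-empty clopen set. Let $g_i$ be a homeomorphism from $Y_i$ onto this set, and change $w(i)$ to $g_i(y(i))$. Do this for each $i\in F$ in turn, and let $g_i=\id$ for $i\notin F$. Then $g=\prod_{i\in I}g_i$ embeds $Y$ onto a clopen subset of $Y$, and $g(y)\in W$. So $V=g^{-1}[W]$ is as required.

Countably many such neighborhoods cover $Y$. By making them disjoint, we see that $Y\preceq\omega\times W$. Hence $Z\preceq X\times\omega\times W\cong X\times W\preceq C$ by Lemma \ref{sections}.
\end{proof}

\begin{corollary}\label{metrizable}
A countable product of h-homogeneous spaces is h-homogeneous in each of the following cases.
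\begin{enumerate}
\item All factors, with at most one exception, are zero-dimensional and first-countable.
\item All factors are separable and metrizable, and at least one of them is zero-dimensional and non-compact.
\end{enumerate}
\end{corollary}

\section{The failure of productivity}

In the question that follows Corollary 14 in \cite{medini}, Medini asks whether every product of h-homogeneous spaces is h-homogeneous. We will show that this already fails for two factors, one of which is zero-dimensional. In particular, the Lindel\"of property cannot be omitted from case (a) of Theorem \ref{product}, and the point of countable character cannot be omitted from case (b).

In this section, ordinals carry the order topology. Let $X$ be the set of all functions $x:\omega_2\longrightarrow\omega_1$ such that $\supp(x)=\{\xi:x(\xi)\neq 0\}$ is finite. As a base for $X$, take all sets of the form
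$$
\{x\in X:x(\xi)\in U_\xi\textrm{ for all }\xi<\beta\},
$$
where $\beta<\omega_2$ and each $U_\xi$ is clopen in $\omega_1$. These sets are clopen and they separate points, so $X$ is a zero-dimensional space. Since $0$ is isolated in $\omega_1$, the function $x\mapsto\supp(x)\cap\beta$ is locally constant for every $\beta<\omega_2$. For finite $F\subseteq\omega_2$, the set $X_F=\{x\in X:\supp(x)\subseteq F\}$ is closed, and we identify it with its homeomorphic copy $\omega_1^F$.

\begin{lemma}\label{firstfactor}
The space $X$ is h-homogeneous.
\end{lemma}

\begin{proof}
In a non-empty basic set, all but finitely many $U_\xi$ contain $0$. So such a set contains one of the form $\{x\in X:x\upharpoonright\beta=a\}$, where $a:\beta\longrightarrow\omega_1$ has finite support and all its values are isolated in $\omega_1$. The latter set is clopen, and $x\mapsto\langle x(\beta+\xi):\xi<\omega_2\rangle$ maps it homeomorphically onto $X$. Furthermore, the sets $\{x\in X:|\supp(x)\cap\omega|=n\}$ for $n\in\omega$ form a clopen partition of $X$. Now apply Lemma \ref{criterion}.
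\end{proof}

To define the second factor, let $T$ be the set of all finite sequences of pairs $(\beta,\alpha)\in\omega_2\times\omega_1$. A \emph{line} is a set of the form
$$
L(s,\alpha)=\{s\cat(\beta,\alpha):\beta<\omega_2\},
$$
where $s\in T$ and $\alpha<\omega_1$. The lines partition $T\setminus\{\varnothing\}$. Let $I=\omega_2\cup\{\ast\}$, and define a topology $\tau_i$ on $T$ for each $i\in I$ as follows.
\begin{itemize}
\item $(T,\tau_\ast)$ is the topological sum of $\{\varnothing\}$ and the lines, where each line is identified with $\omega_2$ through the parameter $\beta$.
\item For $\gamma<\omega_2$, a set $U$ belongs to $\tau_\gamma$ if for every $s\in U$ there exists $\alpha_0<\omega_1$ such that $s\cat(\beta,\alpha)\in U$ whenever $\beta\leq\gamma$ and $\alpha_0\leq\alpha<\omega_1$.
\end{itemize}
The topologies $\tau_\gamma$ are variants of the tree topology of Arhangel'ski\u{\i} and Franklin (see \cite{af}). Every countable subset of $T$ is $\tau_\gamma$-closed.

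Given $s\in T$ and $f:T\longrightarrow\omega_1$, let $S(s,f)$ be the smallest set $S\ni s$ such that $u\cat(\beta,\alpha)\in S$ whenever $u\in S$, $\beta<\omega_2$ and $f(u)\leq\alpha<\omega_1$. This set is $\tau_\gamma$-open for every $\gamma<\omega_2$. It is also $\tau_\gamma$-closed, because if $u\notin S$ then no immediate successor of $u$, except possibly $s$, belongs to $S$. If we replace $\beta<\omega_2$ by $\beta\leq\gamma$ in this definition, the same argument gives a local base at $s$ consisting of $\tau_\gamma$-clopen sets. Hence all the $\tau_i$ are zero-dimensional and $\mathrm{T}_1$.

Next, we combine these topologies into a single space. Let $J$ be the metric hedgehog whose spines are indexed by $I$ (see Example 4.1.5 in \cite{engelking}), and let $e_i$ be the tip of the $i$-th spine. Thus $J$ is connected and metrizable, and the tips form a closed discrete set. For $j\in J$, let $\tau(j)=\tau_i$ if $j=e_i$, and let $\tau(j)$ be the discrete topology on $T$ if $j$ is not a tip. Let $Y$ be the set $T\times J$, where the basic neighborhoods of $(s,j)$ are the sets $U\times V$ such that
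\begin{itemize}
\item $U$ is a $\tau(j)$-clopen set containing $s$,
\item $V$ is an open neighborhood of $j$ that contains no tip, except possibly $j$.
\end{itemize}
For such $U$ and $V$, both $U\times V$ and $(T\setminus U)\times V$ are open. So, if $\psi:J\longrightarrow[0,1]$ is continuous, $\psi(j)=1$, and $\psi$ vanishes outside a closed set contained in $V$, then $(s',j')\mapsto\chi_U(s')\psi(j')$ is continuous on $Y$. Since $Y$ is clearly $\mathrm{T}_1$, it is Tychonoff.

The projection of $Y$ on $J$ is continuous, each $\{s\}\times J$ is a copy of $J$, and each $T\times\{j\}$ is a closed copy of $(T,\tau(j))$.

\begin{lemma}\label{clopensets}
Let $P$ be a space. The clopen subsets of $P\times Y$ are exactly the sets $D\times J$, where $D$ is clopen in $P\times(T,\tau_i)$ for every $i\in I$.
\end{lemma}

\begin{proof}
Since $J$ is connected, every clopen set has the form $D\times J$. Its trace on $P\times T\times\{e_i\}$ shows that $D$ is clopen in $P\times(T,\tau_i)$. Conversely, if $D$ is as in the statement, then it is clopen in $P\times(T,\tau(j))$ for every $j\in J$. Hence both $D\times J$ and its complement are open.
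\end{proof}

\begin{lemma}\label{secondfactor}
The space $Y$ is h-homogeneous.
\end{lemma}

\begin{proof}
By Lemma \ref{clopensets}, a non-empty clopen subset of $Y$ has the form $W\times J$, where $W$ is clopen in every $\tau_i$. Let $u\in W$. For each $\gamma<\omega_2$ there exists $\alpha_\gamma<\omega_1$ such that $u\cat(\beta,\alpha)\in W$ whenever $\beta\leq\gamma$ and $\alpha\geq\alpha_\gamma$. Some ordinal $f(u)$ is equal to $\alpha_\gamma$ for cofinally many $\gamma$. Then $u\cat(\beta,\alpha)\in W$ for all $\beta<\omega_2$ and all $\alpha\geq f(u)$. Set $f(u)=0$ for $u\notin W$.

In particular, we can pick $s\in W$ whose last term has the form $(0,\alpha)$. Then $S=S(s,f)$ is a subset of $W$ that is clopen in every $\tau_\gamma$. It is also $\tau_\ast$-clopen, as it consists of the $\tau_\ast$-isolated point $s$ and of entire lines. Define a bijection $g:T\longrightarrow S$ by
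$$
g(\varnothing)=s,\qquad g(u\cat(\beta,\alpha))=g(u)\cat(\beta,f(g(u))+\alpha).
$$
It sends lines onto lines and preserves the parameter $\beta$, so it is a homeomorphism with respect to $\tau_\ast$. Since $\alpha\mapsto f(g(u))+\alpha$ is an order isomorphism of $\omega_1$ onto a final segment of $\omega_1$, a set $U\subseteq T$ belongs to $\tau_\gamma$ if and only if $g[U]$ does. It follows that $g\times\id$ is a homeomorphism from $Y$ onto the clopen subset $S\times J$ of $W\times J$.

Finally, for $n\in\omega$, let $T_n$ be the set of sequences whose first term is $(0,n)$. Each $T_n$ is open in every $\tau_i$, and so is $T\setminus\bigcup_{n\in\omega}T_n$. Hence $Y$ has an infinite clopen partition, and Lemma \ref{criterion} applies.
\end{proof}

For $\beta<\omega_2$ and $\alpha<\omega_1$, consider the clopen set
$$
A(\beta,\alpha)=\{x\in X:x(\xi)\leq\alpha\textrm{ for all }\xi<\beta\}.
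$$
For $s\in T$, let $A_s$ be the intersection of the sets $A(\beta,\alpha)$, where $(\beta,\alpha)$ ranges over the terms of $s$. In particular, $A_\varnothing=X$. Define
$$
D=\{(x,s)\in X\times T:x\in A_s\}\quad\textrm{and}\quad C=D\times J.
$$

\begin{lemma}\label{isclopen}
The set $C$ is a non-empty clopen subset of $X\times Y$.
\end{lemma}

\begin{proof}
Clearly $C$ is non-empty. We verify the condition in Lemma \ref{clopensets}.

For every $\alpha<\omega_1$, the set $H_\alpha=\{(x,\beta):x\in A(\beta,\alpha)\}$ is clopen in $X\times\omega_2$. Indeed, if $(x,\beta)\in H_\alpha$ then $A(\beta,\alpha)\times[0,\beta]\subseteq H_\alpha$. If $(x,\beta)\notin H_\alpha$ then $x(\xi)>\alpha$ for some $\xi<\beta$, and $\{x'\in X:x'(\xi)>\alpha\}\times(\xi,\omega_2)$ is a neighborhood of $(x,\beta)$ that misses $H_\alpha$. The trace of $D$ on $X\times L(s,\alpha)$ corresponds to $H_\alpha\cap(A_s\times\omega_2)$, so $D$ is clopen in $X\times(T,\tau_\ast)$.

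Now fix $\gamma<\omega_2$ and $(x,s)\in X\times T$. Let $\alpha_0$ be the largest value of $x$. Let $U$ consist of $s$ and of all its extensions by terms $(\beta,\alpha)$ with $\beta\leq\gamma$ and $\alpha\geq\alpha_0$. Then $N=A(\gamma,\alpha_0)\times U$ is an open neighborhood of $(x,s)$ in $X\times(T,\tau_\gamma)$. Since $A(\gamma,\alpha_0)\subseteq A(\beta,\alpha)$ for all such terms,
$$
D\cap N=(A_s\cap A(\gamma,\alpha_0))\times U,
$$
which is clopen in $N$. So $D$ is clopen in $X\times(T,\tau_\gamma)$.
\end{proof}

\begin{lemma}\label{nocopy}
No closed subset of $C$ is homeomorphic to $\omega_1\times\omega_2$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is a homeomorphism from $\omega_1\times\omega_2$ onto a closed subset $K$ of $C$. Then $K$ is countably compact and closed in $X\times Y$. We write its points as triples $(x,s,j)$, and examine the three coordinates in turn.

There is a finite $F\subseteq\omega_2$ such that $K\subseteq X_F\times Y$. Otherwise, we could find points $(x_n,s_n,j_n)\in K$ for $n\in\omega$ such that the sets $\supp(x_n)$ are distinct. If $\beta<\omega_2$ contains all these sets, then the locally constant function $(x,s,j)\mapsto\supp(x)\cap\beta$ takes infinitely many values on $K$, which contradicts countable compactness.

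The second coordinates of the points of $K$ lie in a set $T_1$ that is the union of $\{\varnothing\}$ and finitely many lines. Otherwise, we could find points $(x_n,s_n,j_n)\in K$ such that the $s_n$ belong to distinct lines. Every subset of $\{s_n:n\in\omega\}$ would be closed in every $\tau(j)$, so these points would have no accumulation point in $X\times Y$.

The third coordinates form a countably compact subset $J_0$ of the metrizable space $J$. Hence $J_0$ is compact.

Fix $\delta<\omega_2$ such that $F\subseteq\delta$, and $\alpha^\ast<\omega_1$ such that $\alpha\leq\alpha^\ast$ for every line $L(u,\alpha)\subseteq T_1$. Let $T_0$ consist of $\varnothing$ and of the members of $T_1$ whose last term $(\beta,\alpha)$ satisfies $\beta<\delta$. Since $|T_0|\leq\omega_1$, the set $K_0=\{(x,s,j)\in K:s\in T_0\}$ is the union of at most $\omega_1$ compact sets, namely
$$
K\cap\big([0,\alpha]^F\times\{s\}\times J_0\big)\quad\textrm{for }\alpha<\omega_1\textrm{ and }s\in T_0.
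$$
So the projection of $\varphi^{-1}[K_0]$ on $\omega_2$ is bounded, and we can fix $\eta<\omega_2$ such that $M=\varphi[\omega_1\times\{\eta\}]$ misses $K_0$.

If $(x,s,j)\in M$, then the last term $(\beta,\alpha)$ of $s$ satisfies $\beta\geq\delta$ and $\alpha\leq\alpha^\ast$. Furthermore $x\in A(\beta,\alpha)$, because $M\subseteq C$. Therefore $x$ belongs to the metrizable space $[0,\alpha^\ast]^F$. Every continuous function from $\omega_1$ into a metrizable space is eventually constant, so both $x$ and $j$ are constant on a final segment of $M$. This yields, for some $j\in J$, a closed copy of $\omega_1$ in $(T,\tau(j))$ that is contained in $T_1$.

If $j\neq e_\ast$, this is impossible because all countable sets are $\tau(j)$-closed. If $j=e_\ast$, then the copy is bounded in each of the finitely many lines in $T_1$, since it has size $\omega_1$. Being closed, it is compact, which is again impossible.
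\end{proof}

\begin{theorem}\label{counterexample}
There exist h-homogeneous spaces $X$ and $Y$ such that $X$ is zero-dimensional and $X\times Y$ is not h-homogeneous.
\end{theorem}

\begin{proof}
The spaces constructed above are h-homogeneous by Lemmas \ref{firstfactor} and \ref{secondfactor}. The set $X_{\{0\}}\times L(\varnothing,0)\times\{e_\ast\}$ is a closed copy of $\omega_1\times\omega_2$ in $X\times Y$. By Lemmas \ref{isclopen} and \ref{nocopy}, $C$ is a non-empty clopen subset of $X\times Y$ that contains no such copy.
\end{proof}

The example is far from metrizable, and we have not been able to settle the following special case. Corollary \ref{metrizable} gives a positive answer when one of the factors is zero-dimensional.

\begin{question}
Is the product of two separable metrizable h-homogeneous spaces always h-homogeneous?
\end{question}

\section{Factors of h-homogeneous spaces}

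Extending a result of Motorov on compact spaces, Medini showed that the space $(X\times 2\times\prod\BBB)^\kappa$ is h-homogeneous whenever $\BBB$ is a clopen $\pi$-base for $X$ and $\kappa$ is infinite. Motorov had asked whether the factor $2$ is needed, and the pseudocompact case of this question was left open (see Theorem 15 in \cite{medini} and the remark after it). Lemma \ref{criterion} shows that it is never needed.

\begin{theorem}\label{dropthetwo}
Let $\BBB$ be a clopen $\pi$-base for a space $X$, and let $\kappa$ be an infinite cardinal. Then $Y=(X\times\prod\BBB)^\kappa$ is h-homogeneous.
\end{theorem}

\begin{proof}
Regard $Y$ as a product in which $X$ and each member of $\BBB$ occur $\kappa$ times. Every non-empty open subset of $Y$ contains a set obtained by shrinking finitely many factors to members of $\BBB$, and such a set is a clopen copy of $Y$.

We may assume that $X$ has at least two points. Pick disjoint $B_0,B_1\in\BBB$, and let $E=X\setminus(B_0\cup B_1)$. Then
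$$
Y\cong X\times Y\cong(B_0\times Y)\oplus(B_1\times Y)\oplus(E\times Y)\cong(2\oplus E)\times Y.
$$
Since $Y\cong Y^\omega$, we get $Y\cong P\times Y$, where $P=(2\oplus E)^\omega$. The sets
$$
P_n=\{z\in P:z(n)=1\textrm{ and }z(i)=0\textrm{ for all }i<n\}
$$
are pairwise disjoint clopen copies of $P$ that converge to $\langle 0,0,\ldots\rangle$. So case (ii) of Lemma \ref{criterion} applies.
\end{proof}

By Corollary 16 in \cite{medini}, every zero-dimensional space is a factor of an h-homogeneous space. The next theorem answers both parts of the question that follows that corollary.

\begin{theorem}\label{factor}
Every space $X$ admits an h-homogeneous space $Y$ such that $X\times Y\cong Y$. For compact $X$, one can take $Y$ to be compact.
\end{theorem}

\begin{proof}
Fix an infinite cardinal $\lambda\geq w(X)$. Let $\KKK$ be the set of all non-empty subspaces of $[0,1]^\lambda$, or only of the closed ones if $X$ is compact. Let $Y=(\prod\KKK)^{\lambda^+}$, regarded as a product in which each member of $\KKK$ occurs $\lambda^+$ times. Then $K\times Y\cong Y$ for every $K\in\KKK$. In particular, $X\times Y\cong Y$.

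Let $C$ be a non-empty clopen subset of $Y$. Choose a maximal family of pairwise disjoint non-empty basic open subsets of $C$. Since every factor has density at most $\lambda$, this family has size at most $\lambda$ (see Theorem 2.3.17 in \cite{engelking}). As $C$ is the closure of its union, $C$ depends on at most $\lambda$ coordinates. The product of the remaining factors is homeomorphic to $Y$. So $C\cong C'\times Y$, where $C'$ is a non-empty clopen subset of a product of at most $\lambda$ members of $\KKK$. Then $C'$ is homeomorphic to a member of $\KKK$, and $C\cong Y$.
\end{proof}

\section{Infinite powers and Terada's question}

Lawrence proved in \cite{lawrence} that $X^\omega$ is homogeneous when $X$ is zero-dimensional, separable and metrizable. In \cite{dowpearl}, Dow and Pearl extended this to all zero-dimensional first-countable spaces. Terada asked in \cite{terada} whether these powers are h-homogeneous. Motorov asked whether they are divisible by $2$, and Medini showed that the two questions are equivalent (see Proposition 24 in \cite{medini}).

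Several cases have been settled. Van Engelen and Medvedev treated the metrizable spaces with $\dim X=0$ that are meager or have a dense completely metrizable subspace (see \cite{vanengelen} and Section 5 in \cite{mvmz}). Medini treated the spaces with a dense set of isolated points (see Theorem 18 in \cite{medini}) and, more recently, all non-separable zero-dimensional metrizable spaces (see \cite{medinilarge}). According to \cite{medinilarge}, the question remained open even for separable metrizable spaces; see also Section 4 in \cite{kks}. We will give a positive answer under a weaker hypothesis than Terada's.

\begin{definition}
A point of a space is \emph{good} if it has a countable local base consisting of clopen sets.
\end{definition}

The homeomorphism in the next lemma reads a sequence one term at a time, while holding one point in reserve. At each step, it writes down either the reserved point or the new term, and it keeps the other. A point can stay in reserve for a long time only if it is close to $p$. Rearranging coordinates in a way that depends on the point is an idea from \cite{lawrence} and \cite{dowpearl}, and \cite{mvmz} shows that it is consistently unavoidable.

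\begin{lemma}\label{reserve}
If $U$ is a clopen neighborhood of a good point $p\in X$, then $U\times X^\omega\cong X^\omega$.
\end{lemma}

\begin{proof}
Fix a local base $U_0\supseteq U_1\supseteq\cdots$ at $p$ consisting of clopen sets, where $U_0=X$ and $U_1=U$. For $k\in\omega$ and $a\in X$, let
$$
\delta(k,a)=
\begin{cases}
0 & \textrm{if }a\in U_k\setminus U_{k+1},\\
k & \textrm{if }a\in U_{k+1},\\
k+1 & \textrm{if }a\notin U_k.
\end{cases}
$$
Let $R_k=\{(a,b)\in X\times X:b\in U_{\delta(k,a)}\}$. We have the following decompositions into clopen sets:
\begin{align*}
U_k\times X&=\big((U_k\setminus U_{k+1})\times X\big)\oplus\big(U_{k+1}\times U_k\big)\oplus\big(U_{k+1}\times(X\setminus U_k)\big),\\
R_k&=\big((U_k\setminus U_{k+1})\times X\big)\oplus\big(U_{k+1}\times U_k\big)\oplus\big((X\setminus U_k)\times U_{k+1}\big).
\end{align*}
Let $\theta_k:U_k\times X\longrightarrow R_k$ be the homeomorphism that is the identity on the first two summands and exchanges the coordinates on the third. For $(a,b)\in R_k$, we have
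\begin{equation}\label{inverse}
\theta_k^{-1}(a,b)=
\begin{cases}
(a,b) & \textrm{if }a\in U_k,\\
(b,a) & \textrm{if }a\notin U_k.
\end{cases}
\end{equation}

Given $(r,y)\in U\times X^\omega$, set $k_0=1$ and $r_0=r$, and define recursively
\begin{equation}\label{recursion}
(x_n,r_{n+1})=\theta_{k_n}(r_n,y_n),\qquad k_{n+1}=\delta(k_n,x_n).
\end{equation}
The definition of $R_{k_n}$ guarantees that $r_{n+1}\in U_{k_{n+1}}$, so the recursion can always be continued. Let $h(r,y)=\langle x_n:n\in\omega\rangle$. By induction, $k_n$ is a locally constant function of $(r,y)$, while $r_n$ and $x_n$ are continuous functions of $(r,y)$. Hence $h:U\times X^\omega\longrightarrow X^\omega$ is continuous.

To see that $h$ is a bijection, fix $x\in X^\omega$. The rules $k_0=1$ and $k_{n+1}=\delta(k_n,x_n)$ determine the numbers $k_n$ from $x$ alone. Call $n$ a \emph{hit} of $x$ if $x_n\in U_{k_n}$. By \eqref{inverse} and \eqref{recursion}, the preimages of $x$ are exactly the pairs $(r_0,y)$ that come from sequences $\langle r_n:n\in\omega\rangle$ and $y$ such that, for every $n$,
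\begin{equation}\label{backwards}
r_n\in U_{k_n}\quad\textrm{and}\quad(r_n,y_n)=
\begin{cases}
(x_n,r_{n+1}) & \textrm{if }n\textrm{ is a hit},\\
(r_{n+1},x_n) & \textrm{otherwise}.
\end{cases}
\end{equation}
If $n\leq m$ and there is no hit in $[n,m)$, then $k_m=k_n+(m-n)$. In this case, \eqref{backwards} forces
\begin{equation}\label{waiting}
r_n=r_m\in U_{k_n+(m-n)}.
\end{equation}
Since $\bigcap_{k\in\omega}U_k=\{p\}$, the only possibility is
\begin{equation}\label{formula}
r_n=
\begin{cases}
x_m & \textrm{if }m\textrm{ is the least hit such that }m\geq n,\\
p & \textrm{if there is no hit }m\geq n.
\end{cases}
\end{equation}
Conversely, the points defined by \eqref{formula} satisfy $r_n\in U_{k_n}$, because in the first case $x_m\in U_{k_m}\subseteq U_{k_n}$. They also satisfy $r_n=x_n$ if $n$ is a hit and $r_n=r_{n+1}$ otherwise. So \eqref{backwards} holds for exactly one $y$, and $x$ has exactly one preimage.

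It remains to show that $h^{-1}$ is continuous. Each $k_n$ is a locally constant function of $x$, so the set of all $x$ for which $n$ is a hit is clopen. By \eqref{backwards}, it is therefore enough to show that each $r_n$ is a continuous function of $x$. If $x$ has a least hit $m\geq n$, then $r_n$ agrees with the $m$-th projection on a neighborhood of $x$. If $x$ has no hit $m\geq n$, then $r_n(x)=p$. In this case, given $\ell\in\omega$, the sequences with no hit in $[n,n+\ell)$ form a neighborhood of $x$, and $r_n$ maps this neighborhood into $U_\ell$ by \eqref{waiting}.
\end{proof}

\begin{theorem}\label{powers}
Assume that every non-empty clopen subset of $X$ contains a good point. Then $X^\kappa$ is h-homogeneous for every infinite cardinal $\kappa$.
\end{theorem}

\begin{proof}
Let $C$ be a non-empty clopen subset of $X^\kappa$. Since $C$ is open, it contains a point $w$ such that all but finitely many coordinates of $w$ are good. For each $\xi<\kappa$, the points that can be substituted for $w(\xi)$ without leaving $C$ form a non-empty clopen subset of $X$. So, after finitely many substitutions, we may assume that all coordinates of $w$ are good. Then there exist a finite $F\subseteq\kappa$ and clopen neighborhoods $V_\xi$ of $w(\xi)$ for $\xi\in F$ such that
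$$
\prod_{\xi\in F}V_\xi\times X^{\kappa\setminus F}\subseteq C.
$$
Since $X^\kappa\cong X^\omega\times X^\kappa$, Lemma \ref{reserve} gives $V_\xi\times X^\kappa\cong X^\kappa$ for each $\xi\in F$. Hence the displayed set is a clopen copy of $X^\kappa$, and $X^\kappa\preceq C$.

We may assume that $X$ has at least two points. If $p\in X$ is good, then $\langle p,p,\ldots\rangle$ is a good non-isolated point of $X^\omega$. Let $\langle B_n:n\in\omega\rangle$ be a strictly decreasing local base at this point consisting of clopen sets. By the first paragraph, each $B_n\setminus B_{n+1}$ contains a clopen copy of $X^\omega$. So case (ii) of Lemma \ref{criterion} applies, with $P=X^\omega$ and $Q=X^\kappa$.
\end{proof}

\begin{corollary}\label{teradaanswer}
Let $X$ be a zero-dimensional first-countable space, and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $X^\kappa$ is h-homogeneous.
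\item If $X$ has at least two points, then $X^\kappa\cong 2\times X^\kappa$.
\item $X^\omega\times Y$ is h-homogeneous for every h-homogeneous space $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every point of $X$ is good, so the first statement follows from Theorem \ref{powers}. For the second, split $X^\kappa$ into two non-empty clopen sets. The third follows from the first and case (b) of Theorem \ref{product}.
\end{proof}

\begin{remark}
Zero-dimensional first-countable h-homogeneous spaces are homogeneous (see Proposition 17 in \cite{mvmz}). Since we did not use the theorems of Lawrence and of Dow and Pearl, Corollary \ref{teradaanswer} gives a new proof of both. As isolated points are good, Theorem \ref{powers} also contains Theorem 18 in \cite{medini}.
\end{remark}

We conclude by showing that, among the spaces that have a good point, the hypothesis of Theorem \ref{powers} cannot be weakened.

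\begin{corollary}
Let $X$ be a space with at least one good point. Then $X^\omega$ is h-homogeneous if and only if every non-empty clopen subset of $X$ contains a good point.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{powers}. For the other, assume that $X^\omega$ is h-homogeneous, and let $U$ be a non-empty clopen subset of $X$. Since $X^\omega$ has a good point, so does its homeomorphic copy $U\times X^\omega$. If $(u,z)$ is such a point, then it is good in the subspace $U\times\{z\}$. Hence $u$ is good in $U$, and therefore in $X$.
\end{proof}

\end{document}
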